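\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{Extremal spectral properties of arbitrary minimal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{abstract}
The metric of a minimal torus in a unit sphere is extremal for some
eigenvalue of the Laplace-Beltrami operator. The number of this
eigenvalue has been found for several families of tori with a
continuous symmetry, such as the Otsuki tori. We prove a formula for it
that holds for every minimal torus in every sphere. In the
three-dimensional sphere the formula involves only the area and the
holonomy of the associated family of flat connections. It implies that
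the eigenvalue $2$ of such a torus has even multiplicity, and that the
number of the extremal eigenvalue is odd if this multiplicity is four.
\end{abstract}
\maketitle

\section*{Introduction}

Denote by $0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\dots$ the
eigenvalues of the Laplace-Beltrami operator $\Delta$ of a closed
Riemannian surface $(M,g).$ The products
$$
\Lambda_i(M,g)=\lambda_i(M,g)\Area(M,g)
$$
do not change when $g$ is multiplied by a constant. On the torus the
supremum of $\Lambda_1$ was found by Nadirashvili~\cite{Nadirashvili}
and that of $\Lambda_2$ by Pigazzini~\cite{Pigazzini}. We are concerned
with the critical points of these functionals.

\begin{Definition}
A metric $g$ is extremal for $\Lambda_i$ if, along every analytic family
of metrics passing through $g,$ the product of the two one-sided
derivatives of $\Lambda_i$ at $g$ is non-positive.
\end{Definition}

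Let $N(2)$ be the number of eigenvalues less than $2,$ including
$\lambda_0,$ and let $m(2)$ be the multiplicity of the eigenvalue $2.$
El~Soufi and Ilias~\cite{EI} proved that a minimal surface in a unit
sphere carries a metric extremal for $\Lambda_{N(2)}.$ The problem is
then to find $N(2).$ The closest earlier results are of two kinds.
\begin{enumerate}
\item For tori with a continuous symmetry one can separate variables.
In this way Penskoi~\cite{Otsuki} proved that $N(2)=2p-1$ for the Otsuki
torus $O_{p/q}\subset\mathbb{S}^3.$ Lawson tori, bipolar surfaces and
other tori of revolution were treated
in~\cite{Lapointe,Lawson,Karpukhin,Generalized}. Recently Li~\cite{Li}
found $N(2)$ and $m(2)$ for helicoidal minimal surfaces in
$\mathbb{S}^3,$ and showed that there the first is odd and the second is
even.
\item Chen, Huang and Xu~\cite{CHX} expressed $N(2)+\frac12m(2)$ through
the area, the genus and the signature of a period form for minimal
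surfaces of finite uniton number. The associated family of such a surface
has trivial holonomy. No immersed minimal torus in $\mathbb{S}^3$ is of
this kind.
\end{enumerate}

These results leave out most minimal tori. Already in $\mathbb{S}^3$
there are minimal tori of arbitrarily large spectral
genus~\cite{Hitchin,Carberry}, and the absence of a general method for
finding $N(2)$ was pointed out in~\cite{Generalized}. We give such a
method.

The precise definitions are in Sections~\ref{holonomy}
and~\ref{extremal}. Briefly, a minimal torus
$\Phi:\mathbb{C}/\Gamma\to\mathbb{S}^n$ has a family of flat connections
$\nabla^t,$ $t\in\mathbb{C}^*.$ For $t=e^{i\theta}$ the eigenvalues of
their holonomy are encoded by plane curves $a_j(\theta),$ and we put
\begin{equation}\label{W}
W(\Phi)=\frac1{2\pi}{\sum_j}'\int_0^\pi
\im\bigl(Z(a_j(\theta))\,\dot a_j(\theta)\bigr)\,d\theta .
\end{equation}
Here $Z$ is the Weierstrass zeta function made doubly periodic, and the
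prime means that eigenvalues identically equal to $1$ are omitted. If
such eigenvalues are present, they give rise to a finite-dimensional
Hermitian form with signature $\varepsilon(\Phi).$ Otherwise
$\varepsilon(\Phi)=0.$ Finally, $e(t)$ is the order to which the holonomy
acquires fixed vectors at $t.$

\begin{Theorem}
{\rm(a)} For every minimal torus $\Phi$ in $\mathbb{S}^n,$ possibly with
branch points,
$$
N(2)=\frac{\Area(\Phi)}{2\pi}+W(\Phi)-\frac{m(2)}2+\frac{\varepsilon(\Phi)}2 .
$$
{\rm(b)} For every immersed minimal torus in $\mathbb{S}^3$ we have
$\varepsilon(\Phi)=0$ and $m(2)=\frac12\sum_{t\in\mathbb{C}^*}e(t),$ a
finite sum. Hence its metric is extremal for
$\Lambda_j(\mathbb{T}^2,g),$ where
$$
j=\frac{\Area(\Phi)}{2\pi}+W(\Phi)-\frac14\sum_{t\in\mathbb{C}^*}e(t).
$$
\end{Theorem}

Three comments are in order.
\begin{enumerate}
\item No symmetry, genericity or bound on the spectral genus is assumed.
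The holonomy is obtained from linear ordinary differential equations
along two closed curves.
\item The Otsuki and Lawson tori give only odd numbers $j.$ We show that
this is true of every minimal torus in $\mathbb{S}^3$ with $m(2)=4.$
\item In part (a) we do not express $\varepsilon(\Phi)$ and $m(2)$ through
the holonomy. For branched tori this is impossible in general, as
explained at the end of the paper.
\end{enumerate}

The proof replaces separation of variables by a trace class operator
whose eigenvalues with real part greater than $\frac12$ count $N(2).$ On
eigenfunctions of $\Delta$ this operator is a form of the conjugation of
Jacobi fields used in~\cite{MR,EK,CHX}. Its trace is computed in the
manner of Quillen's variation formula~\cite{Quillen}. The relation between
harmonic tori and Floquet solutions of a Schr\"odinger equation was
studied by Krichever and Nekrasov~\cite{KN}.

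Section~\ref{holonomy} introduces the holonomy invariants.
Section~\ref{extremal} turns the problem into one about a Hermitian form.
The Theorem and its consequences are proved in Section~\ref{proofs}.

\section{Minimal tori and their holonomy}\label{holonomy}

\subsection{The associated family}

Let $T=\mathbb{C}/\Gamma,$ where the lattice $\Gamma$ is scaled to have
covolume $1.$ Integrals over $T$ and $L^2$-norms refer to the flat area
element. A dot between vectors denotes the complex bilinear scalar
product. A minimal torus is a non-constant map
$\Phi:T\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ with
\begin{equation}\label{minimal}
\Phi_{z\bar z}=-|\Phi_z|^2\Phi,\qquad \Phi_z\cdot\Phi_z=0 .
\end{equation}
Its metric is $2|\Phi_z|^2|dz|^2,$ so $\Area(\Phi)=2\int|\Phi_z|^2.$

Put $\psi u=(\Phi\cdot u)\Phi_{\bar z}-(\Phi_{\bar z}\cdot u)\Phi.$ The
associated family~\cite{Uhlenbeck,Hitchin} consists of the connections
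$\nabla=\nabla^t$ on $T\times\mathbb{C}^{n+1}$ given by
$$
\nabla_{\bar z}=\partial_{\bar z}+(t-1)\psi,\qquad
\nabla_z=\partial_z+(t^{-1}-1)\bar\psi .
$$
They are flat, because~\eqref{minimal} gives
$\partial_z\psi=-\partial_{\bar z}\bar\psi=[\bar\psi,\psi].$ They preserve
the scalar product, and for $|t|=1$ they are real.

Write $u=g\Phi+s$ with $s\cdot\Phi=0,$ and let $\perp$ denote the
component orthogonal to $\Phi.$ Then
\begin{equation}\label{split}
\begin{aligned}
\nabla_{\bar z}u&=(g_{\bar z}-t\,s\cdot\Phi_{\bar z})\Phi
 +s_{\bar z}^\perp+t\,g\Phi_{\bar z},\\
\nabla_zu&=(g_z-t^{-1}s\cdot\Phi_z)\Phi+s_z^\perp+t^{-1}g\Phi_z .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{nablaPhi}
\nabla_{\bar z}\Phi=t\Phi_{\bar z},\qquad\nabla_z\Phi=t^{-1}\Phi_z,\qquad
\nabla_z\nabla_{\bar z}\Phi=-|\Phi_z|^2\Phi .
\end{equation}

\subsection{The holonomy curves}

Let $\chi_a(z)=\exp\pi(\bar az-a\bar z).$ Every unitary character of
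$\Gamma$ is the restriction of some $\chi_a,$ and $a$ is unique modulo
$\Gamma.$ Let $H_1(t),H_2(t)$ be the holonomy matrices of $\nabla^t$ along
a basis of $\Gamma.$ They commute, are holomorphic in $t,$ and are unitary
for $t=e^{i\theta}.$

By Rellich's theorem~\cite[Chapter II]{Kato}, an analytic family of
unitary matrices depending on one real parameter has an analytic
orthonormal eigenbasis. Apply it to $H_1,$ and then to $H_2$ on each
eigenspace. We obtain numbers $a_j(\theta)\in\mathbb{C}$ and an
orthonormal parallel frame $v_j(\theta,z)$ on $\mathbb{C},$
$j=0,\dots,n,$ both analytic in $\theta\in\mathbb{R},$ such that
$$
v_j(\theta,z+\gamma)=\chi_{a_j(\theta)}(\gamma)^{-1}v_j(\theta,z),
\qquad\gamma\in\Gamma .
$$
We call the curve $a_j$ \emph{trivial} if all its values lie in $\Gamma.$
In that case we take $a_j\equiv0.$

Let $\zeta$ and $\sigma$ be the Weierstrass functions of $\Gamma.$ By
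Legendre's relation there is a unique constant $c$ for which
$$
Z(a)=\zeta(a)-ca-\pi\bar a
$$
is $\Gamma$-periodic. The number $W(\Phi)$ is defined by~\eqref{W}, with
the sum taken over the non-trivial curves. The integrand is bounded.
Indeed, if $a_j-\gamma$ has a zero of order $d$ at $\theta_1,$ the
singular part $d/(\theta-\theta_1)$ of $Z(a_j)\dot a_j$ is real.

\begin{Definition}
For $n=3$ and $t\in\mathbb{C}^*,$ let $e(t)$ be the least order of
vanishing at $t$ among the $4\times4$ minors of the $8\times4$ matrix
$\binom{H_1-1}{H_2-1}.$
\end{Definition}

Thus $e(t)>0$ exactly when $\nabla^t$ has a non-zero parallel section
on $T.$

\section{Extremal metrics and the index of a Hermitian form}\label{extremal}

The link with extremal metrics is the following result.

\begin{Proposition}[\cite{EI}]\label{ESI}
The metric induced on a closed surface by a minimal immersion into a unit
sphere is extremal for $\Lambda_{N(2)}.$
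\end{Proposition}

Let $H=H^1(T,\mathbb{C})$ be the Sobolev space, and put
$$
L=-4(\partial_z\partial_{\bar z}+|\Phi_z|^2),\qquad
Q(f,g)=4\int\bigl(f_z\overline{g_z}-|\Phi_z|^2f\bar g\bigr),\qquad K=\ker L .
$$
The Dirichlet integral is conformally invariant. Hence $N(2)$ is the
negative index of $Q$ on $H,$ and $m(2)=\dim K.$ In the presence of branch
points we take this as the definition.

By~\eqref{nablaPhi}, $v\cdot\Phi\in K$ for every parallel section $v$ on
$T.$ Let $S\subset K$ be the span of the functions
$v_j(\theta,\cdot)\cdot\Phi,$ where $a_j$ is trivial and
$\theta\in\mathbb{R}.$

\begin{Definition}
Let $Y=\{g\in H: Lg\in\partial_zS\}.$ If $Q$ has $n_-$ negative and $n_+$
positive squares on the finite-dimensional space $Y,$ we put
$\varepsilon(\Phi)=n_--n_+.$
\end{Definition}

Clearly $|\varepsilon(\Phi)|\leqslant\dim S.$ In particular
$\varepsilon(\Phi)=0$ if there are no trivial curves.

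We shall count negative squares with the inertia theorem of Ostrowski and
Schneider~\cite{OS}, in the following Hilbert space form. Eigenvalues are
always counted with algebraic multiplicity.

\begin{Proposition}\label{inertia}
Let $Q$ be a bounded Hermitian form and $A$ a compact operator on a
Hilbert space. Suppose that $\re Q(f,(1-2A)f)>0$ for all $f\ne0.$ Then $A$
has no eigenvalue with real part $\frac12,$ and the negative index of $Q$
equals the number of eigenvalues of $A$ with real part greater than
$\frac12.$
\end{Proposition}

\noindent{\bf Proof.} Put $J=1-2A.$ A purely imaginary eigenvalue of $J$
would contradict the hypothesis. So the space splits into spectral
subspaces $X_+$ and $X_-$ of $J$ for the right and left half-planes, and
$X_-$ is finite-dimensional.

For $f\ne0$ the function $Q(e^{-\tau J}f,e^{-\tau J}f)$ strictly decreases
in $\tau.$ It tends to zero as $\tau\to+\infty$ if $f\in X_+,$ and as
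$\tau\to-\infty$ if $f\in X_-.$ Hence $Q$ is positive on $X_+$ and
negative on $X_-.$ $\Box$

\section{Proof of the Theorem and its consequences}\label{proofs}

\subsection{An auxiliary operator and its trace}

Let $\Theta$ be the set of those $\theta$ for which no non-trivial curve
has $a_j(\theta)\in\Gamma.$ Its complement in $\mathbb{R}$ is discrete.
Fix $\theta\in\Theta$ and $t=e^{i\theta}.$ Let
$\mathcal N=\mathcal N_\theta$ be the space of parallel sections on $T,$
and let $P$ be the $L^2$-orthogonal projection onto $\mathcal N.$

The space $\mathcal N$ is spanned by the $v_j$ with trivial $a_j,$ and it
is closed under complex conjugation. By continuity in $\theta,$ the spaces
$\mathcal N_\theta\cdot\Phi,$ $\theta\in\Theta,$ span $S.$ This remains
true if a discrete set of values of $\theta$ is left out. In particular
$S$ is closed under conjugation.

The frame $b_j=\chi_{a_j}(z)v_j$ is periodic, and
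\begin{equation}\label{frame}
\nabla_{\bar z}b_j=-\pi a_jb_j,\qquad\nabla_zb_j=\pi\bar a_jb_j .
\end{equation}
Fourier expansion in this frame shows that $\nabla_{\bar z}$ has kernel
$\mathcal N$ and image $\mathcal N^\perp,$ and that
$\|\nabla_zu\|=\|\nabla_{\bar z}u\|.$ So for a function $f$ there is a
unique $u_f\perp\mathcal N$ with
$$
\nabla_{\bar z}u_f=tf\Phi_{\bar z}-n_f,\qquad
\text{where } n_f=P(tf\Phi_{\bar z}).
$$
We define the operator $A=A_\theta$ by $Af=u_f\cdot\Phi.$
By~\eqref{nablaPhi},
\begin{equation}\label{dA}
(Af)_{\bar z}=t\,u_f\cdot\Phi_{\bar z}-n_f\cdot\Phi .
\end{equation}

\begin{Proposition}\label{trace}
The operator $A_\theta$ is of trace class on $H,$ and
$$
\tr A_\theta=\frac{\Area(\Phi)}{2\pi}+\frac1{2i}{\sum_j}'Z(a_j)\dot a_j .
$$
\end{Proposition}

\noindent{\bf Proof.} Let $f\in H^k,$ so that $u_f\in H^{k+1}.$ Since
$\Phi_{\bar z}\cdot\Phi_{\bar z}=0,$
$$
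(u_f\cdot\Phi_{\bar z})_{\bar z}
=u_f\cdot\nabla_{\bar z}\Phi_{\bar z}-n_f\cdot\Phi_{\bar z}\in H^{k+1}.
$$
With~\eqref{dA} this shows that $A$ is bounded from $H^k$ to $H^{k+3}.$ As
$T$ is two-dimensional, $A$ is of trace class on both $L^2$ and $H.$ Its
non-zero eigenvalues on the two spaces coincide. So do its traces, by
Lidskii's theorem that the trace is the sum of the eigenvalues. It remains
to find the integral kernel of $A.$

For $a\notin\Gamma,$ the inverse of $\partial_{\bar z}$ on functions with
multipliers $\chi_a$ is convolution with
$$
F_a(w)=\frac{\sigma(a-w)}{\pi\sigma(a)\sigma(w)}\,e^{(ca+\pi\bar a)w}
=\frac1{\pi w}-\frac{Z(a)}{\pi}+O(|w|).
$$
For $a=0,$ the inverse on functions of mean zero is convolution with
$F_0(w)=Z(w)/\pi=\frac1{\pi w}+O(|w|).$

Put $\phi_j=\Phi\cdot\bar v_j.$ This function has multipliers
$\chi_{a_j},$ and
$\partial_{\bar z}\phi_j=t\Phi_{\bar z}\cdot\bar v_j.$ Expanding $u_f$ in
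the frame $v_j,$ we see that $A$ has the kernel
$$
\sum_j\bar\phi_j(z)\,F_{a_j}(z-w)\,(\partial_{\bar z}\phi_j)(w).
$$
At $z=w$ the function $\sum_j\bar\phi_j(z)(\partial_{\bar z}\phi_j)(w)$
equals $t\Phi\cdot\Phi_{\bar z}=0.$ Its derivatives in $z$ and $\bar z$
there are $|\Phi_z|^2$ and $t^2\Phi_{\bar z}\cdot\Phi_{\bar z}=0.$ Hence
the kernel is continuous, and on the diagonal it equals
$$
\frac1\pi|\Phi_z|^2-\frac1\pi{\sum_j}'Z(a_j)\,\bar\phi_j\,\partial_{\bar z}\phi_j .
$$
The trace of a trace class operator with a continuous kernel is the
integral over the diagonal~\cite{Brislawn}.

Finally, differentiate the first equation of~\eqref{frame} in $\theta$ and
take the $L^2$-product with $b_j.$ The terms containing $\dot b_j$ cancel
by the second equation, and we get
$$
-\pi\dot a_j=i\int(t\psi v_j)\cdot\bar v_j
=i\int(\bar\phi_j\partial_{\bar z}\phi_j-\phi_j\partial_{\bar z}\bar\phi_j)
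=2i\int\bar\phi_j\partial_{\bar z}\phi_j .
$$
Substituting this gives the stated formula. $\Box$

\subsection{The auxiliary operator and the form $Q$}

Introduce the skew-symmetric bilinear form
$\omega(f,g)=\int fg_{\bar z}$ on $H,$ the subspace
$$
D=\{f\in H:\ \omega(f,k)=0\ \text{for all }k\in S\},
$$
and the operator $Ef=\Phi\cdot P(f\Phi),$ which takes values in $S.$ If
$w_i$ is a real orthonormal basis of $\mathcal N,$ then
\begin{equation}\label{nE}
n_f=\sum_i\omega(f,w_i\cdot\Phi)\,w_i,\qquad
Ef=\sum_i(w_i\cdot\Phi)\int f\,(w_i\cdot\Phi).
\end{equation}
Thus $f\in D$ if and only if $n_f=0$ for all $\theta\in\Theta.$

\begin{Proposition}\label{flag}
We have $S\subset D,$ and both spaces are invariant under $A_\theta.$
Moreover,
\begin{equation}\label{symmetry}
\omega(Af,k)=\omega(f,(A+E)k)\qquad\text{for }f\in H,\ k\in D .
\end{equation}
For $\theta,\theta_0\in\Theta$ and $\mu=e^{2i(\theta-\theta_0)},$ the
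operators $\hat A_\theta$ induced on $D/S$ satisfy
\begin{equation}\label{resolvent}
\bigl(1-(1-\mu)\hat A_{\theta_0}\bigr)\hat A_\theta=\mu\hat A_{\theta_0}.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} It follows from~\eqref{split} that the equation
$\nabla^t_{\bar z}(g\Phi+s)=tf\Phi_{\bar z}$ implies
\begin{equation}\label{change}
\nabla^{t_0}_{\bar z}\Bigl(g\Phi+\frac t{t_0}s\Bigr)
=t_0\bigl(\mu f+(1-\mu)g\bigr)\Phi_{\bar z},\qquad\mu=t^2/t_0^2 .
\end{equation}
First take $f=0,$ $g\Phi+s\in\mathcal N_\theta$ and $\mu\ne1.$ Then at
$\theta_0$ we have $n_g=0,$ and
$A_{\theta_0}g-(1-\mu)^{-1}g\in\mathcal N_{\theta_0}\cdot\Phi.$ Such
functions $g$ span $S,$ and $\theta_0\in\Theta$ is arbitrary. Hence $S$ is
invariant and lies in $D.$

Next let $f\in H$ and $k\in D.$ Since $n_k=0$ and $u_k\perp\mathcal N,$
integration by parts and~\eqref{dA} give
$$
\int tk\,u_f\cdot\Phi_{\bar z}=\int u_f\cdot\nabla_{\bar z}u_k
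=-\int tf\,\Phi_{\bar z}\cdot u_k=-\omega(f,Ak).
$$
By~\eqref{dA} and~\eqref{nE},
$\omega(k,Af)=-\omega(f,Ak)-\omega(f,Ek),$ which is~\eqref{symmetry}.
Taking $k\in S$ shows that $D$ is invariant.

Finally, for $f\in D$ apply~\eqref{change} to $g\Phi+s=u_f.$ It gives
$g\equiv A_{\theta_0}(\mu f+(1-\mu)g)$ modulo $S,$ where $g=A_\theta f.$
This is~\eqref{resolvent}. $\Box$

\smallskip
The next Proposition is what ties $A$ to the spectrum of $\Delta.$ Put
$K_0=K\cap D.$

\begin{Proposition}\label{positivity}
For $f\in D,$
\begin{equation}\label{lyapunov}
\re Q(f,(1-2A)f)=4\,\|f_z\Phi-\nabla_zu_f\|^2,
\end{equation}
and both sides vanish if and only if $f\in K_0.$ The space $K_0$ is
invariant under $A$ and under conjugation, and
\begin{equation}\label{conjugate}
A\bar k+\overline{Ak}=\bar k-E\bar k\qquad\text{for }k\in K_0 .
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} Put $u=u_f$ and $R=f_z\Phi-\nabla_zu.$ We have
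$\nabla_{\bar z}u=f\nabla_{\bar z}\Phi.$ Flatness and~\eqref{nablaPhi}
give, in the sense of distributions,
$$
\nabla_{\bar z}R=f_{z\bar z}\Phi+f_z\nabla_{\bar z}\Phi
-\nabla_z(f\nabla_{\bar z}\Phi)=-\tfrac14(Lf)\Phi .
$$
Hence $\langle R,\nabla_zu\rangle=-\langle\nabla_{\bar z}R,u\rangle
=\frac14Q(f,Af).$ Also
$\|\nabla_zu\|=\|\nabla_{\bar z}u\|=\|f\Phi_z\|.$ Therefore
$$
\|f_z\|^2=\|R+\nabla_zu\|^2=\|R\|^2+\tfrac12\re Q(f,Af)+\|f\Phi_z\|^2,
$$
which is~\eqref{lyapunov}. If $R=0,$ then $Lf=0.$ If $Lf=0,$ then the left
side of~\eqref{lyapunov} vanishes.

Now let $k\in K_0,$ so that $\nabla_zu_k=k_z\Phi.$ By~\eqref{dA}
and~\eqref{nablaPhi},
$$
(Ak)_{z\bar z}=\nabla_zu_k\cdot\nabla_{\bar z}\Phi-|\Phi_z|^2Ak=-|\Phi_z|^2Ak,
$$
so $Ak\in K_0.$

Conjugating $\nabla_zu_k=k_z\Phi$ gives
$\nabla_{\bar z}(\bar k\Phi-\bar u_k)=t\bar k\Phi_{\bar z}.$ Thus
$n_{\bar k}=0$ for every $\theta\in\Theta,$ that is, $\bar k\in D.$
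Moreover $u_{\bar k}=\bar k\Phi-\bar u_k-P(\bar k\Phi).$ The scalar
product of this equation with $\Phi$ is~\eqref{conjugate}. $\Box$

\subsection{Proof of the Theorem}

\emph{Part} (a). Put $\ell=\dim S$ and fix $\theta_0\in\Theta.$ Let $\nu$
be the number of eigenvalues of $\hat A_{\theta_0}$ with real part greater
than $\frac12,$ plus half the number of those with real part $\frac12.$ We
compute $\nu$ in two ways.

First we use the trace. Split $\tr A_\theta$ along $S\subset D\subset H.$
By~\eqref{conjugate}, the trace on $S$ has real part
$\frac12(\ell-\tr E|_S).$ Non-zero constants do not lie in $K,$ so
$\partial_{\bar z}$ is injective on $S,$ and $\omega$ identifies $H/D$
with the dual of $S.$ By~\eqref{symmetry}, the trace on $H/D$ equals that
of $A+E$ on $S,$ so its real part is $\frac12(\ell+\tr E|_S).$ Hence
$$
\re\tr A_\theta=\ell+\re\tr\hat A_\theta .
$$

Let $\kappa_r$ be the non-zero eigenvalues of $\hat A_{\theta_0},$ and put
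$\mu_r=1-1/\kappa_r.$ By~\eqref{resolvent} and Lidskii's theorem, for all
$\theta$ outside a discrete set,
$$
\tr\hat A_\theta=\sum_r\frac{\mu\kappa_r}{1-(1-\mu)\kappa_r}
=\sum_r\frac{\mu}{\mu-\mu_r}.
$$
Since $\sum|\kappa_r|<\infty,$ the series converges uniformly on $|\mu|=1$
once finitely many terms are removed.

As $\theta$ runs over $[0,\pi],$ the point $\mu$ goes once round the unit
circle. The mean of $\re\frac\mu{\mu-\mu_r}$ is $1,$ $\frac12$ or $0$
according as $|\mu_r|$ is less than, equal to or greater than $1.$ These
three cases mean that $\re\kappa_r$ is greater than, equal to or less than
$\frac12.$ Averaging Proposition~\ref{trace} over $\theta$ therefore gives
\begin{equation}\label{first}
\nu+\ell=\frac{\Area(\Phi)}{2\pi}+W(\Phi).
\end{equation}

Now we use the form $Q.$ Let $N_D$ be its negative index on $D.$ By
Propositions~\ref{inertia} and~\ref{positivity}, the quotient $D/K_0$
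contributes $N_D$ to $\nu.$ By~\eqref{conjugate}, the spectrum on $K_0/S$
is invariant under $\kappa\mapsto1-\bar\kappa,$ so this space contributes
half of its dimension. Thus
\begin{equation}\label{second}
\nu=N_D+\tfrac12(\dim K_0-\ell).
\end{equation}

The $Q$-orthogonal complement of $D$ consists of those $g$ for which
$\overline{Lg}\in\partial_{\bar z}S.$ This is the space $Y.$ If
$g\in D\cap Y,$ then $Q(g,(1-2A)g)=0,$ so $D\cap Y=K_0$ by
Proposition~\ref{positivity}.

The pairing $\omega$ between $K$ and $S$ has rank $\dim K-\dim K_0.$ By
the Fredholm alternative,
$$
\dim Y/K=\ell-\dim K+\dim K_0,
$$
and this is also the codimension of $D/K_0$ in $H/K.$ So $H/K$ is the
$Q$-orthogonal direct sum of $D/K_0$ and $Y/K.$ As $Q$ is non-degenerate
on $H/K,$ it is non-degenerate on $Y/K.$ Consequently
$$
N(2)=N_D+n_-,\qquad n_-+n_+=\ell-m(2)+\dim K_0 .
$$
Together with~\eqref{second} this gives
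$\nu+\ell=N(2)+\frac12m(2)-\frac12(n_--n_+).$ Comparison
with~\eqref{first} proves (a).

\smallskip
\emph{Part} (b). Let $U$ be the space of pairs $(g,s)$ on $T$ with
$s\cdot\Phi=0$ and
$$
g_{\bar z}=s\cdot\Phi_{\bar z},\qquad s_z^\perp=-g\Phi_z .
$$
This system is elliptic, so $U$ is finite-dimensional. Differentiating the
first equation in $z$ shows that $p(g,s)=g$ defines a map $p:U\to K.$
Define linear maps on $U$ by
$$
\mathcal E(g,s)=(s_{\bar z}^\perp,\,-s\cdot\Phi_z),\qquad
\mathcal F(g,s)=(g\Phi_{\bar z},\,g_z).
$$
By~\eqref{split}, the section $g\Phi+t^{-1}s$ is $\nabla^t$-parallel if
and only if $(g,s)$ lies in $U$ and is annihilated by
$\mathcal E+t^2\mathcal F.$

We claim that $\mathcal E$ is injective. The function
$q=\Phi_{zz}\cdot\Phi_{zz}$ is the square of the coefficient of the Hopf
differential, so it is constant. It is not zero, since an immersed torus
cannot cover a great sphere. The Gram determinant of
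$\Phi,\Phi_z,\Phi_{zz},\Phi_{zzz}$ is $-q^3,$ so these vectors form a
basis of $\mathbb{C}^4.$

If $\mathcal E(g,s)=0,$ then $s\cdot\Phi_z=0,$ and hence $s_z=-g\Phi_z.$
Differentiating $s\cdot\Phi_z=0$ twice in $z$ gives
$s\cdot\Phi_{zz}=s\cdot\Phi_{zzz}=0.$ Thus $s=0$ and $g=0,$ as claimed.

It follows that $\mathcal E+t^2\mathcal F$ is injective for all but
finitely many $t.$ So there are no trivial curves. Hence $S=0,$ $D=H,$
$E=0$ and $\varepsilon(\Phi)=0.$

Fix $\theta_0\in\Theta,$ and put $t_0=e^{i\theta_0}$ and
$A=A_{\theta_0}.$ For $k\in K$ write $u_k=g\Phi+s,$ and put
$\iota k=(g,t_0s).$ We know that
$\nabla_{\bar z}u_k=t_0k\Phi_{\bar z}$ and $\nabla_zu_k=k_z\Phi.$
By~\eqref{split}, these equations say that $\iota k\in U$ and
$$
(\mathcal E+t_0^2\mathcal F)\iota k=t_0^2(k\Phi_{\bar z},k_z).
$$
Therefore
\begin{equation}\label{pencil}
\mathcal E+t^2\mathcal F=(\mathcal E+t_0^2\mathcal F)
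\bigl(1-(1-t^2/t_0^2)\,\iota p\bigr),
\end{equation}
and the first factor on the right is injective.

The operators $\iota p$ and $p\iota=A|_K$ have the same non-zero
eigenvalues with the same multiplicities. Putting $t=0$ in~\eqref{pencil}
shows that $1$ is not among them. By~\eqref{conjugate}, $0$ is not an
eigenvalue of $A|_K$ either. So every eigenvalue of $A|_K$ has the form
\begin{equation}\label{kappa}
\kappa=(1-t_1^2/t_0^2)^{-1},\qquad t_1\in\mathbb{C}^*,\quad t_1\ne\pm t_0,
\end{equation}
with $t_1$ determined up to sign. We show that the multiplicity of this
$\kappa$ is $e(t_1).$

Call a meromorphic germ at $t_1,$ taken modulo holomorphic germs, a polar
part. By the Smith normal form, for a holomorphic matrix of full column
rank at generic points, the dimension of the space of polar parts which it
annihilates is the least order of vanishing of its maximal minors.

By~\eqref{pencil}, the multiplicity of $\kappa$ is thus the dimension of
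the space of $U$-valued polar parts annihilated by
$\mathcal E+t^2\mathcal F.$ The substitution $u=g\Phi+t^{-1}s$ identifies
these with the polar parts, with coefficients in
$C^\infty(T,\mathbb{C}^4),$ annihilated by $\nabla^t.$ Parallel transport
is holomorphic in $t.$ So evaluation at the base point identifies the
latter with the $\mathbb{C}^4$-valued polar parts annihilated by $H_1-1$
and $H_2-1.$ Their space has dimension $e(t_1).$

Since $e(\pm t_0)=0,$ we obtain $m(2)=\frac12\sum e(t).$ The last
assertion of (b) now follows from (a) and Proposition~\ref{ESI}. $\Box$

\subsection{Consequences and remarks}

The parity statements of~\cite{Li} extend to arbitrary tori as follows.

\begin{Proposition}\label{parity}
For every immersed minimal torus in $\mathbb{S}^3$ the multiplicity $m(2)$
is even, and
$$
N(2)\equiv1+\frac12\sum_{0<|t|<1}e(t)\pmod2 .
$$
\end{Proposition}

\noindent{\bf Proof.} Here $D=H$ and $E=0,$ so $A$ is symmetric with
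respect to $\omega$ by~\eqref{symmetry}. We have $u_1=\Phi,$ so $A1=1.$ The
form $\omega$ is non-degenerate on $H/\mathbb{C},$ and the Riesz
projections of $A$ on this quotient are $\omega$-symmetric. Hence $\omega$
is non-degenerate on the root space of each non-zero eigenvalue, and every
such space has even dimension.

So the number of eigenvalues of $A$ on $H$ with real part greater than
$\frac12$ is odd. The quotient $H/K$ contributes $N(2)$ of them.
By~\eqref{kappa}, the subspace $K$ contributes
$\frac12\sum_{0<|t|<1}e(t).$ This proves the congruence.

The eigenvalues with real part $\frac12$ are even in number, and by
Proposition~\ref{inertia} they all come from $K.$ The other eigenvalues on
$K$ occur in pairs $\kappa,1-\bar\kappa.$ Hence $m(2)$ is even. $\Box$

\begin{Proposition}
The values taken by $N(2)$ on immersed minimal tori in $\mathbb{S}^3$ with
$m(2)=4$ are exactly the positive odd numbers.
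\end{Proposition}

\noindent{\bf Proof.} The connection $\nabla^1$ is trivial, so
$e(-1)=e(1)\geqslant4.$ If $m(2)=4,$ then $e$ vanishes elsewhere, and
$N(2)$ is odd by Proposition~\ref{parity}.

Conversely, the Clifford torus has $N(2)=1$ and $m(2)=4.$ For
$p\geqslant2,$ the list of eigenvalues obtained in~\cite{Otsuki} shows that
the Otsuki torus $O_{p/(2p-1)}$ has $N(2)=2p-1$ and $m(2)=4.$ $\Box$

\smallskip
The term $W(\Phi)$ is the error term of a lattice point problem. Indeed,
$\partial Z/\partial\bar a=\pi(\delta_\Gamma-1).$ Suppose that the arcs
$a_j([0,\pi])$ fit together into a simple, smooth, positively oriented
plane curve. By Stokes' formula, $W(\Phi)$ is then the number of points of
$\Gamma$ inside the curve minus the enclosed area, with points on the curve
counted as $\frac12.$

For example, the Clifford torus has $\Gamma=\mathbb{Z}[i],$ area $2\pi^2$
and $a_j=i^je^{i\theta/2}.$ The four arcs form the unit circle, so
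$W=3-\pi.$ Also $e(\pm1)=4,$ and $e$ vanishes elsewhere. The Theorem gives
$N(2)=\pi+(3-\pi)-2=1,$ as it should.

Finally, $\varepsilon(\Phi)$ cannot be removed from part (a). Holomorphic
double covers $T\to\mathbb{S}^2$ have area $8\pi$ and trivial holonomy, so
$W=0.$ According to~\cite{CHX}, one and the same torus admits such covers
with $m(2)=3$ and with $m(2)=4.$ Thus for branched tori neither $m(2)$ nor
$N(2)+\frac12m(2)$ is determined by the area and the holonomy. We have not
settled whether the holonomy determines $\varepsilon(\Phi)$ as soon as one
of the curves $a_j$ is non-trivial.

\begin{thebibliography}{99}
\bibitem{Brislawn} C.~Brislawn, \emph{Kernels of trace class operators},
Proc. Amer. Math. Soc. 104 (1988).
\bibitem{Carberry} E.~Carberry, \emph{Minimal tori in $S^3$},
Pacific J. Math. 233 (2007).
\bibitem{CHX} Q.~Chen, S.~Huang, X.~Xu, \emph{Index, nullity and period
forms for harmonic maps of finite uniton number into compact symmetric
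spaces}, arXiv:2612.43556.
\bibitem{EK} N.~Ejiri, M.~Kotani, \emph{Index and flat ends of minimal
surfaces}, Tokyo J. Math. 16 (1993).
\bibitem{EI} A.~El~Soufi, S.~Ilias, \emph{Laplacian eigenvalue functionals
and metric deformations on compact manifolds}, J. Geom. Phys. 58 (2008).
\bibitem{Hitchin} N.~Hitchin, \emph{Harmonic maps from a $2$-torus to the
$3$-sphere}, J. Differential Geom. 31 (1990).
\bibitem{Karpukhin} M.~Karpukhin, \emph{Spectral properties of bipolar
surfaces to Otsuki tori}, J. Spectr. Theory 4 (2014).
\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators},
Springer, 1976.
\bibitem{KN} I.~Krichever, N.~Nekrasov, \emph{Novikov-Veselov symmetries of
the two-dimensional $O(N)$ sigma model}, arXiv:2106.14201.
\bibitem{Lapointe} H.~Lapointe, \emph{Spectral properties of bipolar
minimal surfaces in $\mathbb{S}^4$}, arXiv:math/0511443.
\bibitem{Li} S.~Li, \emph{Laplace spectral indices of compact helicoidal
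minimal surfaces in $\mathbb{S}^3$}, arXiv:2612.14670.
\bibitem{MR} S.~Montiel, A.~Ros, \emph{Schr\"odinger operators associated
to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991.
\bibitem{Nadirashvili} N.~Nadirashvili, \emph{Berger's isoperimetric
problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996).
\bibitem{OS} A.~Ostrowski, H.~Schneider, \emph{Some theorems on the inertia
of general matrices}, J. Math. Anal. Appl. 4 (1962).
\bibitem{Lawson} A.~V.~Penskoi, \emph{Extremal spectral properties of
Lawson tau-surfaces and the Lam\'e equation}, arXiv:1009.0285.
\bibitem{Otsuki} A.~V.~Penskoi, \emph{Extremal spectral properties of
Otsuki tori}, arXiv:1108.5160.
\bibitem{Generalized} A.~V.~Penskoi, \emph{Generalized Lawson tori and
Klein bottles}, arXiv:1308.1628.
\bibitem{Pigazzini} A.~Pigazzini, \emph{The Kao-Lai-Osting conjecture for
the second Laplace eigenvalue on Riemannian two-tori}, arXiv:2611.31024.
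\bibitem{Quillen} D.~Quillen, \emph{Determinants of Cauchy-Riemann
operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985).
\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups},
J. Differential Geom. 30 (1989).
\end{thebibliography}
\end{document}
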